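\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Limiting absorption for bi-periodic layers]{A short proof of the limiting
absorption principle for acoustic and electromagnetic plane waves on a bi-periodic layer}
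\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a bi-periodic layer carries guided modes, the Rayleigh expansion does not determine
the field produced by an incident plane wave. Hu, Kirsch and Zhong proved, for the
Helmholtz equation and for the Maxwell system, that the solutions for complex wavenumbers
converge as the absorption vanishes, and that an integral constraint singles out the limit.
We give one elementary proof of both results under the original hypotheses. Each problem is
written as $DU=zWU$, where $z$ is the wavenumber and $D$, $W$ are self-adjoint and
independent of $z$. The constraint is then the orthogonality of solutions belonging to
different values of $z$. It holds exactly before the limit is taken, and a compactness
argument turns it into convergence. No Dirichlet-to-Neumann or Calder\'on map, Fredholm
theory or singular perturbation theorem is needed.

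\vspace{.2in}\noindent
Keywords: Limiting absorption principle, diffraction gratings, guided modes,
Helmholtz equation, Maxwell system, symmetric first order systems.
\end{abstract}

\maketitle

\section{Introduction}

In grating theory, outgoing waves are described by the Rayleigh expansion \cite{Petit}.
This condition leaves the diffracted field undetermined whenever the structure has a guided
mode with the frequency and quasi-momentum of the incident wave, and such modes do occur
\cite{BBS}. The Limiting Absorption Principle (LAP) proposes to choose among the solutions
by giving the wavenumber $k>0$ a small imaginary part and letting it tend to zero.

For plane waves this was justified by Hu and Kirsch \cite{HK} for periodic Dirichlet curves,
by Hu, Kirsch and Zhong \cite{HKZ} for acoustic and electromagnetic bi-periodic layers, and
most recently by Xiang and Hu \cite{XH} for rigid elastic gratings. The method of
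\cite{HKZ,XH} rests on a singular perturbation theorem which goes back to \cite{CK,KL}. The
problem is truncated by a Dirichlet-to-Neumann or Calder\'on map. The resulting operator is
shown to be Fredholm with Riesz number one. It is then differentiated with respect to the
wavenumber, and the derivative is shown to be non-degenerate on the null space. In
\cite{HKZ} this is done separately for the two equations, and the Maxwell case also requires
a Hodge decomposition adapted to the Calder\'on map and Weber's compactness theorem
\cite{Weber}. We know of no other proof of the results of \cite{HKZ}.

The purpose of this paper is to prove the two main theorems of \cite{HKZ} (Theorems 2.12 and
3.8 there), together with the convergence statements behind them, by a single direct
argument. For a complex wavenumber $z$, the periodic part $U$ of the total field solves a
first order system $DU=zWU$, while a guided mode solves $D\Phi=kW\Phi$. One integration by
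parts gives
$$ (z-k)\int WU\cdot\overline{\Phi}\,dx\ =\ 0 . $$
So the absorbing solutions are already $W$-orthogonal to all modes. If they blew up as
$z\to k$, a normalized subsequence would converge to a non-zero mode which is
$W$-orthogonal to itself. This is ruled out by the lower bound on the refractive index
assumed in \cite{HKZ}, which says that $W\geq0$. The orthogonality survives in the limit,
where it is the constraint of \cite{HKZ}.

The statements, the constraints and the periodic formulation for complex wavenumbers are
those of \cite{HKZ}, where a different linearization in $z$ is used to prove uniqueness for
$\Im z>0$. Our tools also have a history. The system $DU=zWU$ is the time-harmonic form of
the field transformation used in time-domain computations \cite{VSK,VSS}, and the
corresponding positivity is exploited for scalar waves in \cite{FM,GL}. Normalizing and
arguing by compactness is the method of Eidus \cite{Eidus}; for the LAP for symmetric first
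order systems in $\R^n$ see Schulenberger and Wilcox \cite{SW}. Our compactness lemma is
proved by the Fourier argument of compensated compactness \cite{Murat,Tartar}. What we add
is the observation that the constraint is an exact orthogonality relation for the absorbing
solutions, which makes these tools sufficient.

Section \ref{sec2} treats the acoustic problem, using only three structural properties of
the first order system. Section \ref{sec3} verifies these properties for the Maxwell system.
The Appendix contains the proofs of an algebraic identity and of the compactness lemma.

\section{Well-posedness for the acoustic scattering problem}\label{sec2}

\subsection{Problem formulation}

Fix $k>0$, $h>0$ and a direction of incidence
$$ \hat\theta=\theta-\cos\theta_1\,e_3,\qquad
\theta=\sin\theta_1(\cos\theta_2,\sin\theta_2,0)^\top,\qquad |\theta_1|<\pi/2 . $$
We identify $n\in\Z^2$ with $(n_1,n_2,0)^\top$ and put $\alpha=k\theta$,
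$\alpha_n=n+\alpha$. The product $a\cdot b$ is bilinear. Periodic functions of
$x=(\tilde x,x_3)$ are regarded as functions on $Q_\infty=\T^2\times\R$, where
$\T=\R/2\pi\Z$. We set $Q_r=\T^2\times(-r,r)$, and the subscript ``loc'' means ``on every
$Q_r$''. We write $(U,V)=\int_{Q_\infty}U\cdot\overline V\,dx$ whenever the integral exists,
and $\|\cdot\|$ for the norm of $L^2=L^2(Q_\infty)$. Throughout,
$$ z\ =\ k+i\tau,\qquad \tau\geq0 . $$

Let $q\in L^\infty(Q_\infty)$ be positive, with $q=1$ for $|x_3|>h$. The diffraction problem
for the incident wave $e^{iz\hat\theta\cdot x}$ asks for $u=e^{iz\theta\cdot x}v$ with
$v\in H^1_\loc(Q_\infty)$ such that
\begin{gather}
\Delta u+z^2qu=0\quad\text{in }\R^3, \label{helm}\\
v(x)=\begin{cases}
e^{-iz\cos\theta_1x_3}+\sum_{n\in\Z^2}v_n^+\,e^{in\cdot x+i\beta_n(x_3-h)}, & x_3>h,\\[1mm]
\sum_{n\in\Z^2}v_n^-\,e^{in\cdot x-i\beta_n(x_3+h)}, & x_3<-h,
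\end{cases}\label{ray}
\end{gather}
for some $v_n^\pm\in\C$. Here $\beta_n=\beta_n(\tau,0)$, where for $\tau,\delta\geq0$ we set
$$ \beta_n(\tau,\delta)\ =\ \sqrt{(z+i\delta)^2-(n+z\theta)\cdot(n+z\theta)}\,, $$
with $\sqrt1=1$ and the cut along the negative imaginary axis. The auxiliary parameter
$\delta$ will serve to construct solutions. For $\delta=0$ the next lemma is essentially
\cite[Lemma 2.2]{HKZ}.

\begin{lemma}\label{lem:beta}
Each $\beta_n$ is continuous on $[0,\infty)^2$, and $\Im\beta_n\geq0$. If
$(\tau,\delta)\neq(0,0)$, then $\inf_n\Im\beta_n(\tau,\delta)>0$.
\end{lemma}
\begin{proof}
At $(0,0)$ the radicand is real. If $r=\tau+\delta>0$, it equals
$$ \bigl(k^2-|\alpha_n|^2-r^2+\tau^2|\theta|^2\bigr)+2i\,(kr-\tau\,\theta\cdot\alpha_n). $$
As $\tau|\theta|<r$, a non-negative real part forces $|\alpha_n|<k$ and hence a positive
imaginary part. So the radicand is non-zero with argument in $(0,3\pi/2)$. This gives
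continuity and $\Im\beta_n>0$. Finally, $\Im\beta_n/|n|\to1$ as $|n|\to\infty$.
\end{proof}

\begin{definition}\label{def}
We call $\alpha$ a cut-off vector if $|\alpha_n|=k$ for some $n\in\Z^2$. A mode is a
solution of the diffraction problem with $\tau=0$ and with the incident wave omitted. We
call $\alpha$ a propagative wave vector if there is a non-zero mode.
\end{definition}

\subsection{First order formulation}\label{sec:first}

Define $4\times4$ matrices by
$$ \sigma(\xi)(a,b)=(\xi\cdot b,\ a\,\xi)\quad\text{for }(a,b)\in\C\times\C^3,\qquad
M=\diag(q,1,1,1). $$
The solutions of \eqref{helm} correspond to the solutions $(u,\nabla u/(iz))$ of the system
with operator $\sigma(-i\nabla)-zM$. Thus, in terms of the periodic function
$U=e^{-iz\theta\cdot x}\bigl(u,\nabla u/(iz)\bigr)$, equation \eqref{helm} becomes
\begin{equation}\label{sys}
DU=zWU,\qquad\text{where}\quad D=\sigma(-i\nabla),\quad W=M-\sigma(\theta).
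\end{equation}
Choose $\rho\in C^\infty(\R)$ with $\rho=0$ on $(-\infty,0]$ and $\rho=1$ on $[h,\infty)$,
and truncate the incident wave:
\begin{equation}\label{G}
G_\tau(x)=\rho(x_3)\,e^{-iz\cos\theta_1x_3}\,g,\qquad g=(1,\hat\theta)=\sigma(\hat\theta)g .
\end{equation}

To accommodate the conducting plate of Section \ref{sec3} we allow for a symmetry $J$. This
is either the identity, as in the acoustic case, or a reflection
$(JU)(x)=SU(\tilde x,-x_3)$ with a constant matrix $S$. By a \emph{field} we mean a function
$U\in L^2_\loc$ with $DU\in L^2_\loc$ and $JU=U$. The lemmas below use only the following
properties.
\begin{itemize}
\item[(A1)] $\sigma(\xi)$ is linear in $\xi$, Hermitian for real $\xi$, and
$\sigma(\xi)^3=(\xi\cdot\xi)\,\sigma(\xi)$. In particular, the Fourier multiplier $D$ is
self-adjoint on $\{U\in L^2:DU\in L^2\}$.
\item[(A2)] $M$ is bounded, Hermitian and equal to $I$ for $|x_3|>h$. There is $c>0$ such
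that $(MU,U)\geq c\|U\|^2$ on the null space $\cN(D)\subset L^2$.
\item[(A3)] $J$ commutes with $D$ and $W$. The $G_\tau$ are fields with
$|G_\tau(x)|\leq Ce^{\tau|x_3|}$, where $C$ is independent of $\tau$, and
$f_\tau:=-(D-zW)G_\tau$ vanishes for $|x_3|>h$. Both $G_\tau$ and $f_\tau$ depend
continuously on $\tau\geq0$ in $L^2_\loc$.
\end{itemize}
In the acoustic case (A1) and (A3) are immediate. If $(v,w)\in\cN(D)$, then $\nabla v=0$ and
$v\in L^2$, so $v=0$. Hence (A2) holds with $c=1$.

A field $V$ is \emph{outgoing} for $(\tau,\delta)$ if its Fourier coefficients with respect
to $\tilde x$ satisfy
\begin{equation}\label{out}
V_n'(x_3)=\pm i\beta_n(\tau,\delta)\,V_n(x_3)\qquad\text{for }\pm x_3>h,\quad n\in\Z^2 .
\end{equation}
This says that $V$ is a Rayleigh series on both sides of the layer. Since
$\Im\beta_n/|n|\to1$, such series converge locally uniformly in $|x_3|>h$ with all
derivatives. Therefore \eqref{helm}, \eqref{ray} is equivalent to the problem
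\begin{equation}\tag{$\mathrm P_\tau$}
\text{find a field $U$ with $DU=zWU$ such that $U-G_\tau$ is outgoing for $(\tau,0)$,}
\end{equation}
and the modes correspond to the fields $\Phi$ with $D\Phi=kW\Phi$ which are outgoing for
$(0,0)$. We call these fields modes as well.

Two simple facts will be used repeatedly. Write $|V|_s=\|V(\cdot,s)\|_{L^2(\T^2)}$ and
$\|V\|_*=\|V\|_{L^2(Q_{h+1})}$. If $V$ is outgoing, then by Parseval's identity $|V|_s$ is a
non-increasing function of $|s|>h$ on each side of the layer, and
\begin{equation}\label{tail}
|V|_s\ \leq\ e^{-\gamma(|s|-h-1)}\,\|V\|_*\qquad\text{for }|s|\geq h+1 .
\end{equation}
Here $\gamma\geq0$ is any lower bound for $\Im\beta_n$ over the terms present in the two
Rayleigh series; one can always take $\gamma=0$. Next, let $\chi=\chi(x_3)$ be a real
function in $C_c^\infty(\R)$ and let $\sigma_3=\sigma(e_3)$. Then
$D(\chi V)=\chi DV-i\chi'\sigma_3V$. Hence, for fields with $DU=zWU$ and $D\Phi=kW\Phi$, the
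equality $(DU,\chi\Phi)=(U,D(\chi\Phi))$ reads
\begin{equation}\label{green}
(z-k)\,(\chi WU,\Phi)\ =\ i\,(\chi'\sigma_3U,\Phi).
\end{equation}

The first part of the next lemma is the usual energy flux argument (cf.\ \cite{BBS,HKZ}).

\begin{lemma}\label{lem:modes}
\begin{itemize}
\item[(i)] If $\alpha$ is not a cut-off vector, then every mode satisfies \eqref{tail} with
$\gamma=\gamma_0:=\min\{|\beta_n(0,0)|:|\alpha_n|>k\}>0$.
\item[(ii)] Let $W\geq0$ almost everywhere. If $U\in L^2$, $DU=zWU$ and $(WU,U)=0$, then
$U=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\Phi$ be a mode. By \eqref{green} with $U=\Phi$ and $z=k$, the flux
$\int_{\T^2}\sigma_3\Phi\cdot\overline\Phi\,d\tilde x$ does not depend on $x_3$. For
$\pm x_3>h$ the vector $a=\Phi_n(x_3)$ satisfies $\sigma(\alpha_n\pm\beta_ne_3)a=ka$. If
$|\alpha_n|>k$, then $\beta_n=i|\beta_n|$; multiplying by $\overline a$ and taking imaginary
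parts, we get $\sigma_3a\cdot\overline a=0$. If $|\alpha_n|<k$, then $\beta_n>0$, and Lemma
\ref{lem:symbol}(i) gives $\sigma_3a\cdot\overline a=\pm\beta_n|a|^2/k$. So the flux equals
$$ \pm\frac{4\pi^2}{k}\sum_{|\alpha_n|<k}\beta_n|\Phi_n(x_3)|^2\qquad\text{for }\pm x_3>h . $$
The two values agree only if both sums vanish. Thus only terms with $|\alpha_n|>k$ are present.

(ii) Since $W\geq0$, we have $WU=0$. Hence $U\in\cN(D)$, and $U=0$ by Lemma
\ref{lem:symbol}(ii).
\end{proof}

\subsection{The limiting absorption argument}\label{sec:lap}

A field $G_\tau+V$ solves $(\mathrm P_\tau)$ exactly when $V$ is outgoing for $(\tau,0)$ and
$(D-zW)V=f_\tau$. We first show that solutions of such equations have limits after
normalization.

\begin{lemma}\label{lem:limit}
Let $(\tau_j,\delta_j)\to(\tau,0)$ in $[0,\infty)^2$ and $z_j=k+i\tau_j$. Let $V_j$ be
fields, outgoing for $(\tau_j,\delta_j)$, with $(D-z_jW-i\delta_j)V_j=f_{\tau_j}$. Put
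$t_j=1/(1+\|V_j\|_*)$. Then, along a subsequence, $t_j\to t$ and $t_jV_j\to V$ in
$L^2_\loc$, where $V$ is a field, outgoing for $(\tau,0)$, with
$$ (D-zW)V=tf_\tau,\qquad t+\|V\|_*=1 . $$
\end{lemma}
\begin{proof}
We have $t_j+\|t_jV_j\|_*=1$. By \eqref{tail}, $t_jV_j$ is bounded in every $L^2(Q_r)$. So
along a subsequence $t_j\to t$, and $t_jV_j\to V$ weakly in every $L^2(Q_r)$. The relation
$JV_j=V_j$ passes to the limit. So does \eqref{out}, in the sense of distributions, because
$\beta_n$ is continuous. Moreover,
$$ (D-zW)(t_jV_j)=t_jf_{\tau_j}+\bigl((z_j-z)W+i\delta_j\bigr)t_jV_j\ \longrightarrow\
tf_\tau\quad\text{in }L^2_\loc . $$
Hence $(D-zW)V=tf_\tau$. Lemma \ref{lem:compact}, applied to $t_jV_j-V$, shows that the
convergence is strong. In particular $t+\|V\|_*=1$.
\end{proof}

\begin{lemma}\label{lem:exist}
Problem $(\mathrm P_\tau)$ has exactly one solution $U_\tau$ in each of the following cases:
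\begin{itemize}
\item[(i)] $\tau=0$ and there is no non-zero mode;
\item[(ii)] $\tau>0$ and $W\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
For uniqueness, let $V$ be outgoing for $(\tau,0)$ with $DV=zWV$. In case (i), $V=0$ by
assumption. In case (ii), $V\in L^2$ by Lemma \ref{lem:beta} and \eqref{tail}. Then
$\tau(WV,V)=\Im(DV,V)=0$, and $V=0$ by Lemma \ref{lem:modes}(ii).

For existence, let $\delta>0$ and $L=D-zW-i\delta$. In both cases $\tau W\geq0$, so
$|\Im(LV,V)|\geq\delta\|V\|^2$ on the domain of $D$, and likewise for $L^*$. A closed
operator which is bounded below together with its adjoint is bijective. Put
$V_\delta=L^{-1}f_\tau\in L^2$. This is a field, since $J$ commutes with $L$ and fixes
$f_\tau$. For $|x_3|>h$ it solves $\sigma(-i\nabla+z\theta)V_\delta=(z+i\delta)V_\delta$. By
the cubic identity in (A1), it follows that
$$ (-i\nabla+z\theta)\cdot(-i\nabla+z\theta)\,V_\delta=(z+i\delta)^2\,V_\delta
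\qquad\text{for }|x_3|>h . $$
Its Fourier coefficients are therefore square integrable solutions of
$y''+\beta_n(\tau,\delta)^2y=0$ there. As $\Im\beta_n>0$, the field $V_\delta$ is outgoing
for $(\tau,\delta)$. Now apply Lemma \ref{lem:limit} with $\tau_j=\tau$ and $\delta_j=1/j$.
The case $t=0$, $\|V\|_*=1$ contradicts uniqueness. So $t>0$, and $G_\tau+V/t$ solves
$(\mathrm P_\tau)$.
\end{proof}

\begin{lemma}\label{lem:lap}
Suppose that $W\geq0$ and that $\alpha$ is not a cut-off vector. Then $(\mathrm P_0)$ has
exactly one solution $U_0$ such that
\begin{equation}\label{orth}
(WU_0,\Phi)=0\qquad\text{for all modes }\Phi ,
\end{equation}
and $U_\tau\to U_0$ in $L^2_\loc$ as $\tau\to0+$.
\end{lemma}
\begin{proof}
By \eqref{tail} and Lemma \ref{lem:modes}(i), the integrals in \eqref{orth} converge
absolutely for every solution of $(\mathrm P_0)$. The difference of two solutions satisfying
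\eqref{orth} is a mode $\Phi$ with $(W\Phi,\Phi)=0$, so it vanishes by Lemma
\ref{lem:modes}(ii).

Let $0<\tau\leq\gamma_0/2$ and $V_\tau=U_\tau-G_\tau$. By (A3) and \eqref{tail},
\begin{equation}\label{growth}
|U_\tau|_s\ \leq\ C\,(1+\|V_\tau\|_*)\,e^{\gamma_0|s|/2}\qquad\text{for }|s|\geq h+1,
\end{equation}
with $C$ independent of $\tau$, whereas $|\Phi|_s=O(e^{-\gamma_0|s|})$ for each mode $\Phi$.
Hence $|U_\tau||\Phi|$ is integrable. In \eqref{green} we replace $\chi$ by $\chi(x_3/r)$,
where $\chi(0)=1$, and let $r\to\infty$. Since $z\neq k$, we obtain
\begin{equation}\label{exact}
(WU_\tau,\Phi)=0\qquad\text{for all modes }\Phi .
\end{equation}

Take any sequence $\tau_j\to0+$ and apply Lemma \ref{lem:limit} to $V_{\tau_j}$, with
$\delta_j=0$. Along a subsequence, $t_jU_{\tau_j}\to tG_0+V$ in $L^2_\loc$. By
\eqref{growth}, $|t_jU_{\tau_j}|_s\leq Ce^{\gamma_0|s|/2}$ for $|s|\geq h+1$, so the tails
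of the integrals $(Wt_jU_{\tau_j},\Phi)$ are uniformly small. Thus \eqref{exact} yields
$$ \bigl(W(tG_0+V),\Phi\bigr)=0\qquad\text{for all modes }\Phi . $$
If $t=0$, then $V$ is a mode with $\|V\|_*=1$ and $(WV,V)=0$, contrary to Lemma
\ref{lem:modes}(ii). So $t>0$, and along the subsequence $U_{\tau_j}\to G_0+V/t$, which
solves $(\mathrm P_0)$ and satisfies \eqref{orth}. By uniqueness this limit does not depend
on the sequence, so the whole family converges.
\end{proof}

\subsection{Uniqueness and existence results}

Translating back, we obtain \cite[Theorem 2.12]{HKZ} together with the acoustic LAP.

\begin{theorem}\label{thm:ac}
\begin{itemize}
\item[(i)] If $\alpha$ is not a propagative wave vector, then \eqref{helm}, \eqref{ray} with
$z=k$ has exactly one solution.
\item[(ii)] Let $q\geq\sin^2\theta_1$ in $Q_h$, and let $\alpha$ not be a cut-off vector.
Then \eqref{helm}, \eqref{ray} with $z=k$ has exactly one solution $u=e^{i\alpha\cdot x}v$
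such that
\begin{equation}\label{con-ac}
\int_{Q_\infty}\bigl[\theta\cdot\nabla u-ikq\,u\bigr]\,\overline\phi\,dx=0
\qquad\text{for all modes }\phi .
\end{equation}
For every $\tau>0$ the problem has exactly one solution $e^{iz\theta\cdot x}v_\tau$, and
$v_\tau\to v$ in $H^1_\loc(Q_\infty)$ as $\tau\to0+$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is Lemma \ref{lem:exist}(i). In part (ii) we have $W\geq0$, because
$$ W(a,b)\cdot\overline{(a,b)}=(q-\sin^2\theta_1)\,|a|^2+|b-a\theta|^2 . $$
So Lemmas \ref{lem:exist}(ii) and \ref{lem:lap} apply. Convergence of
$U_\tau=(v_\tau,\ \theta v_\tau+\nabla v_\tau/(iz))$ in $L^2_\loc$ means convergence of
$v_\tau$ in $H^1_\loc$. It remains to identify \eqref{orth} with \eqref{con-ac}. Let $U$ and
$\Phi$ correspond to any solution $u$ with $z=k$ and to a mode $\phi$. Since $\Phi$ decays
exponentially, integration by parts over $Q_\infty$ gives
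$\int\nabla u\cdot\nabla\overline\phi=k^2\int qu\overline\phi$ and
$\int u\,\theta\cdot\nabla\overline\phi=-\int\overline\phi\;\theta\cdot\nabla u$. Hence
\begin{align*}
(WU,\Phi)&=\int_{Q_\infty}\Bigl[qu\overline\phi+\frac1{k^2}\nabla u\cdot\nabla\overline\phi
+\frac ik\bigl(\overline\phi\;\theta\cdot\nabla u-u\,\theta\cdot\nabla\overline\phi\bigr)
\Bigr]dx\\
&=\frac{2i}{k}\int_{Q_\infty}\bigl[\theta\cdot\nabla u-ikq\,u\bigr]\,\overline\phi\,dx .
\qedhere
\end{align*}
\end{proof}

\section{Well-posedness for the electromagnetic scattering problem}\label{sec3}

\subsection{Problem formulation}

As in \cite{HKZ}, the layer now lies on a perfectly conducting plate $x_3=0$. Put
$Q_r^+=\T^2\times(0,r)$ for $0<r\leq\infty$. Let $\eps,\mu\in L^\infty(Q^+_\infty)$ be the
relative permittivity and permeability (denoted by $\eps/\eps_0$ and $\mu/\mu_0$ in
\cite{HKZ}). They are real, bounded below by a positive constant, and equal to $1$ for
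$x_3>h$. The incident wave is $\bp\,e^{iz\hat\theta\cdot x}$ with $\bp\cdot\hat\theta=0$. We
seek $\bE=e^{iz\theta\cdot x}\bF$, with $\bF\in H(\curl,Q_r^+)$ for all $r<\infty$, such that
\begin{gather}
\curl(\mu^{-1}\curl\bE)=z^2\eps\bE\quad\text{for }x_3>0,\qquad
e_3\times\bE=0\quad\text{for }x_3=0,\label{max}\\
\bF(x)=\bp\,e^{-iz\cos\theta_1x_3}+\sum_{n\in\Z^2}\bF_n\,e^{in\cdot x+i\beta_n(x_3-h)}
\quad\text{for }x_3>h,\label{ray-max}
\end{gather}
for some $\bF_n\in\C^3$. Modes and propagative wave vectors for this problem are defined as
in Definition \ref{def}.

\subsection{Transform to a first order system}

Extend $\eps$ and $\mu$ evenly in $x_3$, and set
$$ \sigma(\xi)(a,b)=(-\xi\times b,\ \xi\times a)\quad\text{for }a,b\in\C^3,\qquad
M=\diag(\eps I_3,\mu I_3). $$
Property (A1) holds because $a\mapsto\xi\times a$ is skew-symmetric and
$\xi\times(\xi\times(\xi\times a))=-(\xi\cdot\xi)\,\xi\times a$. Property (A2) is clear.
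With $\bH=\curl\bE/(iz\mu)$, the differential equation in \eqref{max} is equivalent to
\eqref{sys} for $U=e^{-iz\theta\cdot x}(\bE,\bH)$ in $x_3>0$.

The plate is removed by reflection. Let
$$ R=\diag(1,1,-1),\qquad S=\diag(-R,R),\qquad (JU)(x)=SU(Rx). $$
From $R\xi\times Ra=-R(\xi\times a)$ we get $\sigma(R\xi)S=S\sigma(\xi)$. Since
$R\theta=\theta$, the involution $J$ commutes with $D$ and $W$. Extend $U$ to $x_3<0$ by
$JU=U$. The tangential components of $\bH$ are then even in $x_3$, and those of $\bE$ are
odd. A function which is in $H(\curl)$ on both sides of a plane is in $H(\curl)$ across it if
and only if its tangential traces agree. Hence the extension solves \eqref{sys} in all of
$Q_\infty$ if and only if both conditions in \eqref{max} hold.

Finally, let $G_\tau$ be the result of applying $I+J$ to the function in \eqref{G}, where
now $g=(\bp,\hat\theta\times\bp)=\sigma(\hat\theta)g$. Then (A3) holds. The problem
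\eqref{max}, \eqref{ray-max} is equivalent to $(\mathrm P_\tau)$, and its modes correspond to
the modes of Section \ref{sec:first}.

\subsection{Uniqueness and existence results}

The lemmas of Section \ref{sec:lap} now give \cite[Theorem 3.8]{HKZ} together with the
electromagnetic LAP.

\begin{theorem}\label{thm:em}
\begin{itemize}
\item[(i)] If $\alpha$ is not a propagative wave vector, then \eqref{max}, \eqref{ray-max}
with $z=k$ has exactly one solution.
\item[(ii)] Let $\eps\mu\geq\sin^2\theta_1$ in $Q_\infty^+$, and let $\alpha$ not be a
cut-off vector. Then \eqref{max}, \eqref{ray-max} with $z=k$ has exactly one solution
$\bE=e^{i\alpha\cdot x}\bF$ such that
\begin{equation}\label{con-em}
2k\int_{Q_\infty^+}\eps\,\bE\cdot\overline\bpsi\,dx=
i\int_{Q_\infty^+}\frac1\mu\bigl[\curl\overline\bpsi\cdot(\theta\times\bE)
-\curl\bE\cdot(\theta\times\overline\bpsi)\bigr]\,dx
\end{equation}
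for all modes $\bpsi$. For every $\tau>0$ the problem has exactly one solution
$e^{iz\theta\cdot x}\bF_\tau$, and $\bF_\tau\to\bF$ in $H(\curl,Q_r^+)$ for all $r<\infty$ as
$\tau\to0+$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is Lemma \ref{lem:exist}(i). In part (ii),
$$ W(a,b)\cdot\overline{(a,b)}\ \geq\ \eps|a|^2+\mu|b|^2-2|\sin\theta_1|\,|a|\,|b|\ \geq\ 0, $$
so Lemmas \ref{lem:exist}(ii) and \ref{lem:lap} apply. Convergence of $U_\tau$ in $L^2_\loc$
means convergence of $\bF_\tau$ and $\curl\bF_\tau$. Let $U$ and $\Phi$ correspond to any
solution $\bE$ with $z=k$ and to a mode $\bpsi$. By symmetry, the two halves of $Q_\infty$
contribute equally to $(WU,\Phi)$. Testing \eqref{max} with the exponentially decaying
function $\bpsi$, we find
$$ \tfrac12(MU,\Phi)=\int_{Q_\infty^+}\Bigl[\eps\,\bE\cdot\overline\bpsi
+\frac{1}{k^2\mu}\curl\bE\cdot\curl\overline\bpsi\Bigr]dx
=2\int_{Q_\infty^+}\eps\,\bE\cdot\overline\bpsi\,dx . $$
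The definition of $\sigma$ gives
$$ \tfrac12(\sigma(\theta)U,\Phi)=\frac ik\int_{Q_\infty^+}\frac1\mu
\bigl[\curl\overline\bpsi\cdot(\theta\times\bE)
-\curl\bE\cdot(\theta\times\overline\bpsi)\bigr]\,dx . $$
As $W=M-\sigma(\theta)$, condition \eqref{orth} is \eqref{con-em}.
\end{proof}

\begin{remark}
(i) Part (i) of both theorems includes cut-off vectors. For the Maxwell system these are
excluded throughout \cite[Section 3]{HKZ}, since the Calder\'on map is not defined there.

(ii) If $\eps\mu=\sin^2\theta_1$ on an open set, then $W$ is only semi-definite, and so is
the operator $C$ in the proofs of \cite[Lemmas 3.6 and 3.7]{HKZ}. Lemma \ref{lem:modes}(ii)
covers this borderline case.
\end{remark}

\section{Appendix}

The two results of this section use only (A1) and (A2). Let $\widehat U(\xi)$,
$\xi\in\Z^2\times\R$, be the unitary Fourier transform on $Q_\infty$, and let $P$ be the
orthogonal projection of $L^2$ onto $\cN(D)$. On the Fourier side, $P$ acts as the
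orthogonal projection $P(\xi)$ onto the kernel of $\sigma(\xi)$. By (A1) the eigenvalues of
$\sigma(\xi)$, for real $\xi$, lie in $\{0,\pm|\xi|\}$, so that
\begin{equation}\label{ell}
|\sigma(\xi)a|=|\xi|\,|(I-P(\xi))a| .
\end{equation}

\subsection{An algebraic identity}

\begin{lemma}\label{lem:symbol}
Let $\eta\in\R^3$.
\begin{itemize}
\item[(i)] If $\xi\in\R^3\setminus\{0\}$ and $\sigma(\xi)a=\lambda a$, then
$\sigma(\eta)a\cdot\overline a=\lambda\,(\xi\cdot\eta)\,|a|^2/|\xi|^2$.
\item[(ii)] $P\sigma(\eta)P=0$, and $(WU,U)\geq c\|U\|^2$ for all $U\in\cN(D)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Differentiating the cubic identity in the direction $\eta$ gives
$$ \sigma(\xi)^2\sigma(\eta)+\sigma(\xi)\sigma(\eta)\sigma(\xi)+\sigma(\eta)\sigma(\xi)^2
=2(\xi\cdot\eta)\,\sigma(\xi)+|\xi|^2\sigma(\eta). $$
Hence $(3\lambda^2-|\xi|^2)\,\sigma(\eta)a\cdot\overline a=2\lambda(\xi\cdot\eta)|a|^2$.
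This is the claim both for $\lambda=0$ and for $\lambda^2=|\xi|^2$.

(ii) By (i) with $\lambda=0$, the Hermitian matrix $P(\xi)\sigma(\eta)P(\xi)$ vanishes for
$\xi\neq0$. So $P\sigma(\eta)P=0$. In particular $PWP=PMP$, and (A2) applies.
\end{proof}

\subsection{A compactness result}

\begin{lemma}\label{lem:compact}
Let $z\neq0$. If $V_j\to0$ weakly in every $L^2(Q_r)$ and $(D-zW)V_j\to0$ in $L^2_\loc$, then
$V_j\to0$ in $L^2_\loc$.
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(\R)$ and $Y_j=\chi(x_3)V_j$. Then
\begin{equation}\label{DY}
DY_j=zWY_j-i\sigma_3\,\chi'V_j+o(1)\qquad\text{in }L^2 ,
\end{equation}
so $DY_j$ is bounded in $L^2$. The $Y_j$ tend weakly to zero and are supported in a fixed
compact set. Hence the $\widehat Y_j$ are uniformly bounded and tend to zero pointwise. By
\eqref{ell}, for every $r>0$,
$$ \|(I-P)Y_j\|^2\ \leq\ \int_{|\xi|\leq r}|\widehat Y_j|^2\,d\xi+r^{-2}\|DY_j\|^2 . $$
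Letting first $j\to\infty$ and then $r\to\infty$, we get $(I-P)(\chi V_j)\to0$. The same
holds with $\chi'$ in place of $\chi$. Now apply $P$ to \eqref{DY}. Since $PD=0$ and
$P\sigma_3P=0$,
$$ z\,PWPY_j=-z\,PW(I-P)Y_j+iP\sigma_3(I-P)(\chi'V_j)+o(1)\ \longrightarrow\ 0 . $$
By Lemma \ref{lem:symbol}(ii), $c\|PY_j\|\leq\|PWPY_j\|\to0$. Thus $Y_j\to0$ in $L^2$.
\end{proof}

\end{document}
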